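\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\Oh{\mathcal O}
\newcommand\eps{\varepsilon}
\newcommand\pialg{\pi_1^{\mathrm{alg}}}
\DeclareMathOperator\Proj{Proj}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\divi{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\title{The classification of numerical Campedelli surfaces\\
with fundamental group $(\Z/2)^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

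\begin{document}
\maketitle

\begin{abstract}
Numerical Campedelli surfaces with algebraic fundamental group $(\Z/2)^2$ form
exactly two connected components of the moduli space, both irreducible and
unirational of dimension $6$. The two families have the same topological
fundamental group and different homotopy types. This completes the
classification of numerical Campedelli surfaces with noncyclic torsion.
Section~\ref{sec!algebra} studies a format for the canonical ring of the
\'etale four to one cover, Section~\ref{sec!surfaces} derives the
classification, and Section~\ref{sec!final} lists some questions.
\end{abstract}

\section{Introduction}

Minimal complex surfaces of general type with $p_g=q=0$ and $K^2=2$ are called
numerical Campedelli surfaces. Their algebraic fundamental group $\pialg$ has at
most nine elements (\cite{BHPV} Chap.~VII.10). The published classification
covers the two largest orders. Order $9$ is due to Mendes Lopes and Pardini
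\cite{MP}, and order $8$ to Mendes Lopes, Pardini and Reid \cite{MPR}. In both
cases every group that occurs gives a single irreducible family, and Reid
conjectured the same behaviour for $K^2=1$ (see \cite{BCP}). For smaller groups
the literature consists of constructions. One of them is the $\Z/6$ family of
Neves and Papadakis \cite{NP}, who suggest that graded ring methods should
eventually give complete classifications. That suggestion is our starting point.
Examples with fundamental group $(\Z/2)^2$ were found by Inoue \cite{In}, by
Keum (see \cite{BCP}), and by Bauer, Catanese, Grunewald and Pignatelli
\cite{BCGP}.

We prove that the numerical Campedelli surfaces with $\pialg=(\Z/2)^2$ form
exactly \emph{two} connected components of the moduli space. Each is irreducible
and unirational of dimension $6$, and all the surfaces have topological
fundamental group $(\Z/2)^2$. Every fourfold cup product of classes in
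$H^1(S,\Z/2)$ vanishes on the first component, but not on the second. So the
fundamental group of a numerical Campedelli surface determines neither its
deformation type nor its homotopy type. We know of no earlier instance of this
among surfaces of general type with $p_g=0$ and $K^2\le2$.

As in Reid \cite{Re} and in \cite{NP}, we work with the canonical ring of the
\'etale cover. Here the cover has $p_g=3$ and $K^2=8$, and in general it has
codimension $6$ in $\PP(1^3,2^6)$. We regard its ring as a Gorenstein algebra of
rank $8$ over the coordinate ring of $\PP^2$. The multiplication is then encoded
by one cubic form in six variables, subject to quadratic equations. The
centraliser of the covering group in $\mathrm{O}(6)$ contains a maximal torus,
which makes these equations sparse enough to be treated by hand.

Section~\ref{sec!algebra} sets up the equations and analyses their solutions
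(Theorem~\ref{thm!algebra}). Section~\ref{sec!surfaces} contains the main
results, Theorem~\ref{thm!main} and Corollary~\ref{cor!noncyclic}. Every
component of the moduli space has dimension at least $10\chi-2K^2=6$, so
degenerate cases need only be bounded in dimension, and one surface of each type
settles existence. A surface of the first type is found in \cite{BCGP}. We
construct one of the second type in Proposition~\ref{prop!example}.

\section{A format for Gorenstein algebras of rank eight}\label{sec!algebra}

\begin{notation}\label{not!main}
We use the following throughout.
\begin{enumerate}
\item $G=\{1,g_1,g_2,g_3\}\cong(\Z/2)^2$, and $\sigma_i$ is the character with
kernel $\{1,g_i\}$. The letters $i,j,k$ denote an ordering of $1,2,3$, and
$a,b,c,d$ an ordering of $0,1,2,3$. The pairs $\{0,i\}$ and $\{j,k\}$ have
\emph{direction} $i$.

\item $W$ is the six-dimensional space with basis $w_{ab}=w_{ba}$, and $G$ acts
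on $w_{ab}$ by $\sigma_i$ if $ab$ has direction $i$. The symmetric form $q$ has
$q(w_{ab},w_{cd})=1$ and vanishes on all other pairs of basis vectors.

\item For a symmetric trilinear form $f$ on $W$ we write
$[e,e',e'']=f(w_e,w_{e'},w_{e''})$. Let $U$ be the space of forms with
$[ab,ac,bd]+[ab,ad,bc]=0$ for all orderings. It is a complement to the space of
forms $\ell(u)q(v,w)+\ell(v)q(u,w)+\ell(w)q(u,v)$ with $\ell\in W^*$.

\item As coordinates on $U\cong\C^{50}$ we take
\begin{gather*}
t_a=[ab,ac,ad],\qquad t'_a=[bc,cd,bd],\qquad n_{ab}=[ab,ab,cd],\\
P^{ab}_{ab}=[ab,ab,ab],\qquad P^{ab}_{ac}=[ab,ac,ac],\qquad
P^{ab}_{cd}=2[cd,ad,bc],
\end{gather*}
with $P$ skew in its upper and in its lower indices. Thus $t,t'\in\C^4$ and
$P^{ab}=-P^{ba}\in\Lambda^2\C^4$. The coordinates $t,t'$ are $G$-invariant,
while $n_{ab}$ and $P^{ab}$ have the character of $w_{ab}$.

\item For $P,P'\in\Lambda^2\C^4$ and $v\in\C^4$ we put
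\begin{align*}
(t\wedge P)_{abc}&=t_aP_{bc}+t_bP_{ca}+t_cP_{ab},&
\{P,P'\}_{abc}&=P_{ab}P'_{ac}-P_{ac}P'_{ab},\\
(P\cdot t')_{ab}&=P_{ab}t'_b-P_{ac}t'_c-P_{ad}t'_d,&
(P,P')_{e,e'}&=P_eP'_{e'}+P_{e'}P'_e,\\
\tau^i(v)&=t'_0v_0+t'_iv_i-t'_jv_j-t'_kv_k.
\end{align*}
Note that $\{t\wedge\xi,t\wedge\xi'\}_{abc}=t_a\,(t\wedge\xi\wedge\xi')_{abc}$.

\item The vector $f(u,v)\in W$ is the $q$-dual of $f(u,v,\cdot)$, and
$\langle u,v|u',v'\rangle=q(f(u,v),f(u',v'))$.
\end{enumerate}
\end{notation}

\begin{defn}
Let $Z\subset U$ be the scheme of those $f$ for which
\begin{equation}\label{eq!four}
\langle u,v|u',v'\rangle+q(u,v)\beta(u',v')+\beta(u,v)q(u',v')
\end{equation}
is symmetric in all four arguments for some symmetric bilinear form $\beta$.
\end{defn}

Contraction with $q$ shows that $\beta$ is unique. Eliminating it by linear
algebra leaves quadratic equations for $Z$. We write them as $\Omega(f,f)=0$,
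where $\Omega$ is symmetric, bilinear and $G$-equivariant.

The next lemma is a version of the familiar description of a Gorenstein algebra
by the multilinear forms of a dualising functional. For related points of view
see \cite{CE} and \cite{HJNY}.

\begin{lemma}\label{lem!algebra}
Let $\Lambda$ be a $\C$-algebra and let $\varphi$ be the coefficient of $s$ on
$\Lambda\oplus(\Lambda\otimes W)\oplus\Lambda s$. A form $f\in\Lambda\otimes U$
lies in $Z(\Lambda)$ if and only if this module has a commutative algebra
structure with unit $1$ such that
\[
\varphi(uv)=q(u,v),\qquad\varphi(us)=\varphi(s^2)=0,\qquad
\varphi(uvw)=f(u,v,w)\qquad(u,v,w\in W).
\]
This algebra $B_f$ is unique, and in it $uv=q(u,v)s+f(u,v)+\beta(u,v)$.
\end{lemma}

\begin{proof}
In such an algebra $uv$ has the stated form for some $\beta$, and
\eqref{eq!four} equals $\varphi(uvu'v')$.

Conversely, let $f\in Z(\Lambda)$. Extend $q$ by making $1,s$ a hyperbolic pair
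orthogonal to $W$. Multiplication by $u\in W$ has to be the self-adjoint
operator
\[
L_u1=u,\qquad L_uv=q(u,v)s+f(u,v)+\beta(u,v),\qquad L_us=\beta(u)+\gamma(u).
\]
Here $\beta(u)$ is the $q$-dual of $\beta(u,\cdot)$, and $\gamma$ is a linear
form to be found. First take $\gamma=0$. The commutator $[L_u,L_v]$ is
skew-adjoint, kills $1$, and has zero $(W,W)$ block by \eqref{eq!four}. So it is
determined by $K(u,v)=[L_u,L_v]s\in\Lambda\otimes W$. The $(W,W)$ block of the
Jacobi identity reads
\[
u\,K(v,w)+v\,K(w,u)+w\,K(u,v)=0\quad\text{in }\Lambda\otimes\Sym^2W.
\]
Hence $K(u,v)$ always lies in the span of $u$ and $v$, and therefore
$K(u,v)=\gamma(u)v-\gamma(v)u$ for a unique $\gamma$. The operators commute for
exactly this choice of $\gamma$. Since $1$ is a cyclic vector, they define the
algebra.
\end{proof}

We need four of the equations of $Z$. The form $\beta$ does not enter the
identities
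\begin{align*}
\langle ab,ab|ac,ad\rangle&=\langle ab,ac|ab,ad\rangle,&
\langle cd,cd|ac,ad\rangle&=\langle cd,ac|cd,ad\rangle,\\
\langle ab,ac|cd,ad\rangle&=\langle ab,ad|cd,ac\rangle,&
\langle ab,ab|ac,ac\rangle&=\langle ab,ac|ab,ac\rangle,
\end{align*}
which expand respectively to
\begin{align}
n_{ab}t_a+(P^{ab}\cdot t')_{ab}
 &=\{P^{bc},P^{ac}\}_{abd}+\{P^{bd},P^{ad}\}_{abc},\tag{A}\\
n_{cd}t'_b+(t\wedge P^{cd})_{acd}
 &=(P^{ac},P^{bc})_{cd,ad}-(P^{ad},P^{bd})_{cd,ac},\tag{B}\\
(t\wedge P^{ab})_{acd}-(P^{cd}\cdot t')_{ab}
 &=-(P^{ac},P^{ad})_{ab,cd},\tag{C}\\
2t_at'_d-n_{ab}P^{ab}_{ac}-n_{ac}P^{ac}_{ab}
 &=\{P^{cd},P^{ab}\}_{abc}+\{P^{ac},P^{bd}\}_{abc}+\{P^{ad},P^{bc}\}_{abc}.\tag{D}
\end{align}

A vector of $\C^4$ is \emph{admissible} if at most one of its coordinates
vanishes. An invariant form $T=(t,t')$ is \emph{positive} if $t'=0$ and $t$ is
admissible, and \emph{negative} if $t=0$ and $t'$ is admissible. We then identify
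$T$ with $t$ or $t'$. The interchange $\iota$ of $w_{01}$ and $w_{23}$ exchanges
$t$ and $t'$, up to the order of their coordinates.

\begin{lemma}\label{lem!vertex}
\emph{(a)} An invariant form $T=(t,t')$ lies in $Z$ if and only if $t=0$ or
$t'=0$. In that case $G$ acts freely on $\Spec B_T$ if and only if $T$ is
positive or negative.

\emph{(b)} At a positive or negative point $Z$ is smooth, and its tangent space
is cut out by the linearisations of \emph{(A)--(D)}. A vector of character
$\sigma_i$ is tangent if and only if, for both pairs $ab$ of direction $i$, it
has $n_{ab}=0$ and
\[
t\wedge P^{ab}=0\quad\text{(positive case)},\qquad
P^{ab}\in\Lambda^2\ker\tau^i\quad\text{(negative case)}.
\]
\end{lemma}

\begin{proof}
(a) Equation (D) gives $t_at'_d=0$ for $a\ne d$. The identity
$\langle ab,ac|cd,bd\rangle=\langle ab,bd|cd,ac\rangle$ gives
$t_at'_a+t_dt'_d=t_bt'_b+t_ct'_c$. Hence $t=0$ or $t'=0$, and using $\iota$ we
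may take $t'=0$. Every $t$ is realised by the even part of
$\C[\zeta_0,\dots,\zeta_3]/(\zeta_a^2-t_a)$, with $w_{ab}=\zeta_a\zeta_b$ and
$s=\zeta_0\zeta_1\zeta_2\zeta_3$. There $g_i$ changes the signs of
$\zeta_j,\zeta_k$. It has a fixed point exactly when $t_0=t_i=0$ or $t_j=t_k=0$.

(b) The algebra just described is a local complete intersection, so its
deformations are unobstructed and it is smoothable. The functional $\varphi$ and
a basis as in Lemma~\ref{lem!algebra} lift along any deformation. So $Z$ is
smooth at $T$. Its dimension can be computed at the algebra $\C^8$, where
$\varphi$ depends on $7$ parameters and the basis on $\dim\mathrm O(6)=15$.

At a positive point the linearised equations are $n=0$ from (A),
$t\wedge P^{ab}=0$ from (B) and (C), and $t'=0$ from (D). They define a space of
dimension $4+6\cdot3=22$, which is therefore the tangent space. The negative case
is the same, with the roles of (A) and (B) exchanged.
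\end{proof}

\begin{defn}\label{def!datum}
Let $G$ act on $A=\C[x_1,x_2,x_3]$ with $x_i$ of character $\sigma_i$. A
\emph{datum} is a point
\[
f=x_1^2T_1+x_2^2T_2+x_3^2T_3+x_2x_3P_1+x_1x_3P_2+x_1x_2P_3\in Z(A),
\]
where $T_i\in U$ is invariant and $P_i\in U$ has character $\sigma_i$. We grade
$B_f$ by $\deg x_i=1$, $\deg w_{ab}=2$, $\deg s=4$, and set $Y_f=\Proj B_f$ and
$X_f=Y_f/G$.

The datum is \emph{linear} if its six coefficients span a subspace contained in
$Z$. It is \emph{free} if $G$ acts freely on $Y_f$. For a free datum each $T_i$
has a sign $\eps_i=\pm1$, by Lemma~\ref{lem!vertex}. We say that $f$ has
\emph{type I} if the three signs agree, and \emph{type II} otherwise.
\end{defn}

Using $\iota$ and permutations of $1,2,3$, we always normalise the signs to
$(+,+,+)$ or $(-,+,+)$. In the second case the $\tau^i$ are formed from
$T_1=t'$. By Lemma~\ref{lem!vertex}(a), a free linear datum has type~I.

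Let $\Gamma$ be the seven-dimensional torus of rescalings of $x_i$, $w_{ab}$ and
$\varphi$ that preserve $\varphi(w_{ab}w_{cd})=1$. It acts on data without
changing $X_f$. The following theorem is proved in
Subsection~\ref{sub!proofalgebra}.

\begin{theorem}\label{thm!algebra}
\emph{(a)} The nonlinear free data of type I with given linearly independent
$T_1,T_2,T_3$ are finite in number and lie in a single $\Gamma$-orbit.

\emph{(b)} The nonlinear free data of type I with $T_1,T_2,T_3$ linearly
dependent form a set of dimension at most $11$.

\emph{(c)} The free data of type II with $\tau^2(T_2)\ne0$ map injectively to a
variety $\mathcal A$ with only one component of dimension $\ge12$. This component
is rational of dimension $12$.

\emph{(d)} The free data of type II with $\tau^2(T_2)=\tau^3(T_3)=0$ form a set
of dimension at most $11$.
\end{theorem}

\subsection{Restriction to a coordinate line}

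The coefficients of $\Omega(f,f)=0$ are $\Omega(T_i,T_i)=0$ and
\begin{gather}
\Omega(T_j,P_i)=\Omega(T_k,P_i)=0,\qquad
2\Omega(T_j,T_k)+\Omega(P_i,P_i)=0,\label{eq!edge}\\
\Omega(T_i,P_i)+\Omega(P_j,P_k)=0.\label{eq!corner}
\end{gather}
By ``(A), (B), (C) at $T_i$'' we mean the corresponding components of
\eqref{eq!corner}. These are the coefficients of $x_i^2x_jx_k$, for $ab$ of
direction $i$.

\begin{lemma}\label{lem!edge}
Let $T_j=t$ be positive and let $T_k$ be positive or negative. Then
\eqref{eq!edge} holds if and only if $P_i$ has $n=0$ and the following form.

\emph{(a)} If $T_k$ is positive, $P^{ab}=\lambda_{ab}p^i$ for both pairs of
direction $i$, where $p^i$ is the Pl\"ucker vector of a line $L_i\subset\PP^3$
through $T_j$ and $T_k$.

\emph{(b)} If $T_k=t'$ is negative, $P^{0i}=t\wedge\xi$ and $P^{cd}=t\wedge\xi'$,
where $(i,c,d)$ is a cyclic permutation of $(1,2,3)$ and
\begin{equation}\label{eq!det}
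\det(v,t,\xi,\xi')=-2\tau^i(v)\qquad\text{for all }v\in\C^4.
\end{equation}
\end{lemma}

\begin{proof}
The equation $\Omega(t,P_i)=0$ says that $n=0$, $P^{0i}=t\wedge\xi$ and
$P^{cd}=t\wedge\xi'$. Since $Z$ is smooth at $t$, there is then an invariant $T$
with $2\Omega(t,T)+\Omega(P_i,P_i)=0$. By Lemma~\ref{lem!vertex}(b) this equation
prescribes the $t'$ part of $T$ and nothing else, and (D) shows that the
prescription is \eqref{eq!det}. In case (a) it says that $P^{0i}$ and $P^{cd}$
are proportional, and $\Omega(T_k,P_i)=0$ puts $T_k$ on their line. In case (b)
it implies $\Omega(T_k,P_i)=0$.
\end{proof}

The fibre of $Y_f\to\PP^2$ over $x$ is $\Spec B_{f(x)}$. If $x_i=0$, then $g_i$
acts on this fibre, and its fixed points are the common zeros of the four $w_e$
of directions $j,k$. Since $B_0$ is local, \emph{a free datum vanishes at no
point of a coordinate line}.

\begin{lemma}\label{lem!free}
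For a free datum in case \emph{(a)} of Lemma~\ref{lem!edge}, $\lambda_{ab}$ and
$p^i_{ab}$ are not both zero.
\end{lemma}

\begin{proof}
If $p^i_{ab}=0$, the coordinates $t_a,t_b$ of $f(x)$ have a common zero on the
line $x_i=0$. If also $\lambda_{ab}=0$, then $[ab,e,e']=0$ at that point for all
$e,e'$ of directions $j,k$. So no product of two $g_i$-anti-invariant elements of
the fibre algebra involves $w_{cd}$. But for a free involution these products
span the invariants.
\end{proof}

\subsection{Proof of Theorem~\ref{thm!algebra}}\label{sub!proofalgebra}

\emph{Step 1.} Let $f$ be nonlinear, free and of type I. If all
$\Omega(T_i,P_i)$ vanished, \eqref{eq!edge} and \eqref{eq!corner} would make $f$
linear. So we may assume that $P_1\ne0$ and $T_1\notin L_1$. Then $P_2,P_3\ne0$
by \eqref{eq!corner}. The three lines $L_i$ lie in the plane $\sum\nu_av_a=0$
spanned by $T_1$ and $L_1$. If $\nu_c=\nu_d=0$, then $p^i_{ab}=0$ for all $i$.
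So Lemma~\ref{lem!free} gives
\begin{equation}\label{eq!nu}
\nu_c=\nu_d=0\ \Longrightarrow\ \lambda_{ab}\ne0.
\end{equation}
Put $Q=(p^2,p^3)_{01,23}$. With $\nu$ suitably scaled, (C) at $T_1$ reads
\begin{equation}\label{eq!rankone}
\lambda_{ab}\nu_b=\pm Q\lambda_{ac}\lambda_{ad}\qquad(ab\text{ of direction }1),
\end{equation}
where the sign depends only on the ordering.

We have $Q\ne0$. Otherwise $\lambda_{ab}\ne0$ would force $\nu_a=\nu_b=0$, then
$\lambda_{cd}\ne0$ by \eqref{eq!nu}, and then $\nu=0$.

Also, $\nu_0\nu_1$ and $\nu_2\nu_3$ are not both zero. Indeed, if $\nu_b=\nu_d=0$
with $ab$ of direction $1$, then
$\lambda_{ac}\lambda_{ad}=\lambda_{ac}\lambda_{bc}=0$. Since
$(\lambda_{ad},\lambda_{bc})\ne0$, we get $\lambda_{ac}=0$, against
\eqref{eq!nu}.

The four products $\lambda_{ac}\lambda_{ad}$ are, up to sign, the entries of the
rank one matrix $(\lambda_{02},\lambda_{13})\otimes(\lambda_{03},\lambda_{12})$.
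Hence $\lambda_{01}^2\nu_0\nu_1=\pm\lambda_{23}^2\nu_2\nu_3$, with a fixed sign.
So the $T_i$ and $L_1$ determine the ratio $\lambda_{01}:\lambda_{23}$ up to
sign. By \eqref{eq!rankone}, this ratio determines each $P_i$ up to a scalar.

\medskip\noindent
\emph{Step 2.} We prove (a). Now the $T_i$ determine the lines. Changing the
signs of $w_{01},w_{02},w_{03}$ and $\varphi$ fixes the $T_i$ and changes the
sign of $\lambda_{01}:\lambda_{23}$. So we may assume that two given data have
coefficients $P_i$ and $\ell_iP_i$. As $\Omega(T_i,P_i)\ne0$ for all $i$,
\eqref{eq!corner} gives $\ell_i=\ell_j\ell_k$. Thus $\ell_i=\pm1$ and
$\ell_1\ell_2\ell_3=1$, and the data differ by sign changes of the $x_i$.

\medskip\noindent
\emph{Step 3.} We prove (b). Since $T_1\notin L_1$, the vector $T_3$ is a
multiple of $y=T_2$. The choices of $T_1,T_2,T_3$ and $L_1$ form a space of
dimension $4+4+1+2=11$. Write $p^1=y\wedge u$. The left sides of (C) at $T_2$ and
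$T_3$ vanish, so
\[
(y\wedge u,y\wedge T_1)_{02,13}=(y\wedge u,y\wedge T_1)_{03,12}=0.
\]
Both are nonzero bilinear forms in $(u,T_1)$. If no coordinate of $y$ vanishes,
they have rank two, hence are irreducible, and they are not proportional. So at
most $9$ parameters remain. By Step~1, $P_2$ and $P_3$ add one parameter each,
and then \eqref{eq!corner} determines $P_1$.

\medskip\noindent
\emph{Step 4.} Let $f$ be free of type II. Write $(T_1,T_2,T_3)=(t',y,z)$ and
\[
P^{01}=\lambda p,\qquad P^{23}=\mu p,\qquad P^{03}=y\wedge\xi,\qquad
P^{12}=y\wedge\xi',
\]
where $p$ belongs to a line $L$ through $y$ and $z$. By \eqref{eq!det},
$P^{03},P^{12}$ is a basis of $y\wedge\ker\tau^3$, and $P^{02},P^{13}$ is a basis
of $z\wedge\ker\tau^2$.

We have $(\lambda,\mu)\ne0$. Otherwise $y$ and $z$ are independent, since $f$
does not vanish on $x_1=0$. Then $\Omega(y,P_2)=0$ makes both $P^{02}$ and
$P^{13}$ multiples of $y\wedge z$, which is impossible.

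Put $\psi_a(v)=(p\wedge v)_{bcd}$ with $b<c<d$, and $Q(P)=(p,P)_{02,13}$. At
$T_2$, equation (A) becomes
\begin{equation}\label{eq!A}
\lambda\psi_0(\xi)=\mu\psi_2(\xi'),\qquad\mu\psi_3(\xi)=\lambda\psi_1(\xi'),
\end{equation}
and (C) becomes
\begin{equation}\label{eq!C}
\begin{aligned}
(y\wedge P^{02})_{013}&=-\lambda Q(P^{03}),&\qquad
(y\wedge P^{02})_{123}&=-\mu Q(P^{12}),\\
(y\wedge P^{13})_{023}&=-\mu Q(P^{03}),&\qquad
(y\wedge P^{13})_{012}&=-\lambda Q(P^{12}).
\end{aligned}
\end{equation}

\medskip\noindent
\emph{Step 5.} We prove (c). Let $\mathcal A$ be the variety of tuples
$(y,P_1,\xi,\xi')$ satisfying \eqref{eq!A}, where $y$ is admissible,
$P_1=(\lambda p,\mu p)\ne0$ with $y\in L$, and $\xi,\xi'\in\C^4/y$. The pairs
$(y,P_1)$ form a rational variety of dimension $8$. Over it, \eqref{eq!A} is a
linear system in six unknowns.

The form $\psi_a$ is zero only if $L$ contains the $a$-th coordinate point. As
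$y$ is admissible, this happens for at most one $a$. So the system never has rank
$0$. If it has rank $1$ and $\lambda\mu\ne0$, then both pairs $\psi_0,\psi_3$ and
$\psi_1,\psi_2$ are dependent, that is, $p_{12}=p_{03}=0$. If it has rank $1$ and
$\lambda\mu=0$, then some $\psi_a$ vanishes. So the rank drops in codimension at
least $2$. Hence $\mathcal A$ is the union of a vector bundle of total dimension
$12$ and a set of dimension at most $11$.

Suppose that $\tau^2(y)\ne0$. We recover $f$ from its image in $\mathcal A$.
Equation \eqref{eq!det} gives $t'$. Equation \eqref{eq!corner} gives
$y\wedge P^{02}$ and $y\wedge P^{13}$. These determine $P_2$, since $y\wedge$ is
injective on $\Lambda^2\ker\tau^2$. Finally $z$ spans $L\cap\ker\tau^2$, and
\eqref{eq!det} for $i=2$ fixes its scale.

\medskip\noindent
\emph{Step 6.} We prove (d) when $y$ and $z$ are independent. Both lie on the
line
\begin{equation}\label{eq!line}
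\ker\tau^2\cap\ker\tau^3=\{t'_0v_0=t'_1v_1,\ t'_2v_2=t'_3v_3\}.
\end{equation}
So the $T_i$ depend on $8$ parameters, and $L$ is this line. Then
$p_{01}=p_{23}=0$, and $\lambda\mu\ne0$ by Lemma~\ref{lem!free}.

The generator of $\Lambda^3\ker\tau^2$ has coordinates $t'_0,t'_1,t'_2,t'_3$ in
the positions $123$, $023$, $013$, $012$. The vectors $y\wedge P^{02}$ and
$y\wedge P^{13}$ are $\alpha_1$ and $\alpha_2$ times this generator, with
$(\alpha_1,\alpha_2)\ne0$. By \eqref{eq!C},
\[
\mu\alpha_1t'_2=\lambda\alpha_2t'_1,\qquad\lambda\alpha_1t'_0=\mu\alpha_2t'_3.
\]
As $t'$ is admissible, none of the $\alpha_m$ or $t'_a$ vanishes. It follows that
$\lambda^2t'_0t'_1=\mu^2t'_2t'_3$, so $P_1$ depends on one parameter. Given
$P_1$, the number $\alpha_1$ determines $\alpha_2$, $Q(P^{03})$ and $Q(P^{12})$.
Exchanging the indices $2$ and $3$, a second number determines $z\wedge P^{03}$
and $z\wedge P^{12}$.

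Now $Q(p)$ is a nonzero multiple of $t'_0t'_1t'_2t'_3$. So an element
$P\in y\wedge\ker\tau^3$ is determined by $z\wedge P$ and $Q(P)$. The two numbers
therefore determine $P_3$, and symmetrically $P_2$. The total is at most $8+1+2$.

\medskip\noindent
\emph{Step 7.} We prove (d) when $z$ is a multiple of $y$. The line $L$ does not
join two coordinate points. So after exchanging $2$ and $3$ if necessary,
$(p_{02},p_{13})\ne0$. The left sides of \eqref{eq!C} vanish, so $Q$ vanishes on
$y\wedge\ker\tau^3$. This means that
\[
(-p_{13}y_2,\,-p_{02}y_3,\,p_{13}y_0,\,p_{02}y_1)
=\kappa\,(t'_0,-t'_1,-t'_2,t'_3),\qquad\kappa\ne0.
\]
Hence $t'_0y_0=t'_2y_2$. By \eqref{eq!line} all four products $t'_ay_a$ are
equal, and by admissibility they are nonzero. So the $T_i$ depend on $6$
parameters.

Rescale so that $y=t'=(1,1,1,1)$. Then $p_{02}+p_{13}=0$. So $L$ moves in the
pencil of lines through $y$ in the plane $v_0+v_1=v_2+v_3$, and $P_1$ depends on
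$3$ parameters. Neither this plane nor $\ker\tau^3$ contains a coordinate point.
So every $\psi_a$ is nonzero on $\ker\tau^3$, and \eqref{eq!A} has rank
$\rho\ge1$ on $(\ker\tau^3/y)^2$.

The rank is $2$ unless $L\subset\ker\tau^3$ or $p_{12}=0$. For each of these two
lines it is $2$ for all but finitely many $\lambda:\mu$. Together with
\eqref{eq!det}, the system leaves at most $3-\rho$ parameters for $P_3$. The same
analysis applies to $P_2$. The total is at most
$6+\max(3+1+1,\,1+2+2)=11$. \qed

\section{The classification of the surfaces}\label{sec!surfaces}

Let $S$ be a numerical Campedelli surface with canonical model $X$, and let
$Y\to X$ be a connected \'etale $G$-cover. We regard $\sigma_i$ also as a torsion
line bundle and as a class in $H^1(X,\Z/2)$. Since $\pialg$ is finite, $q(Y)=0$.
So $H^1(nK_Y)=0$ for all $n$, and the canonical ring $R$ of $Y$ is Gorenstein.
Each $H^0(K_X+\sigma_i)$ is spanned by one section $x_i$, whose divisor we call
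$C_i$.

\begin{prop}\label{prop!format}
If $x_1,x_2,x_3$ have no common zero, then $R\cong B_f$ for a free datum $f$. The
data that give $X$ form finitely many $\Gamma$-orbits, each of dimension $6$.
\end{prop}

\begin{proof}
The ring $R$ is free over $A$. For $n\ge2$, $R_n$ is $1+n(n-1)$ times the regular
representation of $G$. So $R$ has a basis consisting of $1$, two elements of
degree $2$ for each $\sigma_i$, and an invariant element of degree $4$.

By duality, the last coefficient $\varphi$ gives a nondegenerate quadratic form
on each of the three planes in degree $2$. Isotropic bases of these planes give
the $w_{ab}$. There is a unique way to add multiples of $x_jx_k$ to them so that
$\varphi(uvw)$ lies in $A\otimes U$. There is then a unique $s$ as in
Lemma~\ref{lem!algebra}. The choices made are unique up to $\Gamma$ and a finite
set. The stabiliser of $f$ in $\Gamma$, modulo the one-parameter group of the
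grading, embeds in the finite group $\operatorname{Aut}Y$.
\end{proof}

The remaining case is treated in Subsection~\ref{sub!basepoints}, where we prove
the following.

\begin{prop}\label{prop!basepoints}
The surfaces for which $x_1,x_2,x_3$ have a common zero depend on at most $5$
moduli.
\end{prop}

\begin{prop}\label{prop!linear}
Suppose that $Y=Y_f$. Then $Y$ has a connected \'etale double cover if and only
if $f$ is linear.
\end{prop}

\begin{proof}
By \cite{MPR} Theorem~1.1, such a cover is a canonically embedded complete
intersection of four quadrics in $\PP^6$. Its coordinates are the $x_i$ and four
anti-invariant forms $\zeta_a$. The twelve products $x_i\zeta_a$ span the
twelve-dimensional anti-invariant part of $H^0(2K)$. So the quadrics have the
shape $Q_m(\zeta)=q_m(x)$. The $Q_m$ have no common zero, because the $x_i$ have
none on $Y$. Hence the even part of $\C[\zeta]$ is an algebra as in
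Lemma~\ref{lem!algebra} over $\C[Q_1,\dots,Q_4]$, with a cubic form that is
linear in the $Q_m$. The ring $R$ is its pullback, so $f$ is linear.

Conversely, let $f$ be linear. It vanishes nowhere on $\PP^2$, since $B_0$ has
embedding dimension $6$ and $Y$ has only rational double points. We claim that
its coefficients lie in a linear space $\Pi\subset Z$ of dimension at least $4$.
If all the $P_i$ vanish, take $\Pi=\{t\}$. If exactly one $P_i$ is nonzero, then
$T_1,T_2,T_3\in L_i$. In that case take the sum of the cone over $L_i$ and the
space of all $(\lambda p^i,\mu p^i)$, which lies in $Z$ by Lemma~\ref{lem!edge}.
Otherwise the span of the coefficients will do, because if the $T_i$ are all
proportional and some $P_i$ is zero, then $f$ vanishes at a point.

Let $\mathcal B$ be the tautological algebra over $\Sym\Pi^*$, with $\Pi^*$ and
$W$ in degree $1$. It is Gorenstein and generated in degree $1$, and
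$V=\Proj\mathcal B$ has degree $8$, codimension $6$ and dimension at least $3$.
The normal ring $R$ is a quotient of $\mathcal B[x_1,x_2,x_3]$ by a weighted
homogeneous regular sequence, so $\mathcal B$ is normal. Moreover, $V$ is not a
cone. Indeed, the fibre of $V\to\PP(\Pi)$ through a vertex would be a graded
algebra with Hilbert function $(1,6,1)$, and its cubic form in $U$ would be zero.

By Fujita's classification of del Pezzo varieties (\cite{Fu1}, \cite{Fu2}
\S\S8--9), a normal arithmetically Gorenstein variety of degree $8$, codimension
$6$ and dimension at least $3$ is either a cone or the second Veronese embedding
of $\PP^3$. So $\mathcal B$ is the even part of $\C[\zeta_0,\dots,\zeta_3]$. Thus
$Y$ is the quotient of a complete intersection $Q_m(\zeta)=q_m(x)$ by
$\zeta\mapsto-\zeta$. There is no fixed point with $x=0$, since the $Q_m$ have no
common zero. There is none with $\zeta=0$, since $f$ vanishes nowhere.
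\end{proof}

The next proposition shows that the type is topological.

\begin{prop}\label{prop!cup}
For any free datum $f$, the cup product $\sigma_1\sigma_2$ vanishes on the
fundamental class of $C_i\subset X_f$ if and only if $\eps_j=\eps_k$.

If $X_f$ is the canonical model of $S$, then $f$ has type I if and only if all
monomials of degree four in the $\sigma_i$ vanish in $H^4(S,\Z/2)$.
\end{prop}

\begin{proof}
On a curve we have $\sigma_1\sigma_2=\sigma_2\sigma_3=\sigma_1\sigma_3$, so we
may take $i=1$, allowing any signs. Let $D_2$ and $D_3$ be the divisors $x_3=0$
and $x_2=0$ on $C_1$. Put $\ell=x_2^2-x_3^2$ and
$u=\alpha_1w_{02}+\alpha_2w_{13}$, with general coefficients. The functions
$h_1=x_3^2/x_2^2$ and $h_2=u^2/\ell^2$ have divisors $2\Delta_1$ and $2\Delta_2$,
where $\Delta_1=D_2-D_3$ has class $\sigma_1$ and $\Delta_2=\divi u-\divi\ell$
has class $\sigma_2$. Apply the formula for the Weil pairing to the normalised
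components of $C_1$, with their multiplicities. It gives
\[
(-1)^{\sigma_1\sigma_2[C_1]}=h_1(\Delta_2)/h_2(\Delta_1).
\]
Let $M(x_2,x_3)$ be the determinant, modulo $x_1$, of multiplication by $u$ from
the span of $1,s,w_{01},w_{23}$ to the span of $w_{02},w_{13},w_{03},w_{12}$. It
is a quartic in $x_2^2,x_3^2$, and its zeros are the image of $\divi u$. So
$h_1(\Delta_2)=M(1,0)/M(0,1)$.

If $T_2=t$ is positive, the model $w_{ab}=\zeta_a\zeta_b$ gives
\[
h_2(D_2)=(\alpha_1^2t_0t_2-\alpha_2^2t_1t_3)^2=-M(1,0)\ne0.
\]
The interchange $\iota$ changes the sign of $M$ and leaves $h_2$ alone. Hence in
general $M(1,0)=-\eps_2h_2(D_2)$, and likewise $M(0,1)=-\eps_3h_2(D_3)$. So the
pairing is $\eps_2\eps_3$.

On $S$ the class of $C_i$ modulo $2$ is $K+\sigma_i^2$. Therefore
$\sigma_1\sigma_2\sigma_k^2=\sigma_1\sigma_2([C_i]+[C_j])$ vanishes exactly when
$\eps_i=\eps_j$. The monomials $\sigma_1^4$, $\sigma_1^2\sigma_2^2$, $\sigma_2^4$
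always vanish, being reductions of torsion classes in $H^4(S,\Z)=\Z$.
\end{proof}

The following is proved in Subsection~\ref{sub!example}.

\begin{prop}\label{prop!example}
There is a free datum $f$ of type II such that $X_f$ is the canonical model of a
numerical Campedelli surface with topological fundamental group $(\Z/2)^2$.
\end{prop}

We can now prove the main result.

\begin{theorem}\label{thm!main}
The numerical Campedelli surfaces with $\pialg\cong(\Z/2)^2$ form exactly two
connected components $\mathcal M_{\rm I}$ and $\mathcal M_{\rm II}$ of the moduli
space of surfaces of general type. Both are irreducible and unirational of
dimension $6$, and all their members have topological fundamental group
$(\Z/2)^2$. The cup product
\[
H^1(S,\Z/2)^{\otimes4}\to H^4(S,\Z/2)
\]
is zero for $S\in\mathcal M_{\rm I}$ and nonzero for $S\in\mathcal M_{\rm II}$.
In particular, surfaces in different components are not homotopy equivalent.
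\end{theorem}

\begin{proof}
Let $\mathcal N$ be an irreducible component of the moduli space with
$\pialg\cong G$. By Kuranishi's bound, $\dim\mathcal N\ge6$. By
Propositions~\ref{prop!format}--\ref{prop!linear}, $\mathcal N$ is dominated by
an irreducible family $\mathcal F$ of nonlinear free data, with
$\dim\mathcal F=\dim\mathcal N+6\ge12$.

Suppose that these data have type I. By Theorem~\ref{thm!algebra}(a),(b), the map
$(T_1,T_2,T_3)\colon\mathcal F\to\C^{12}$ is generically finite, hence dominant,
and $X_f$ depends only on the image of $f$. So there is at most one such
$\mathcal N$. It has dimension $6$ and is dominated by $\C^{12}$.

Suppose that they have type II. By (d) we may assume that $\tau^2(T_2)\ne0$
generically, after exchanging the indices $2$ and $3$. By (c), $\mathcal F$ maps
birationally to the rational component of $\mathcal A$. Any two such families
share a dense subset, by injectivity. So again there is at most one $\mathcal N$,
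and it is unirational of dimension $6$.

The cup product and the fundamental group are constant on connected components,
and by Proposition~\ref{prop!cup} the cup product separates the two types. It
remains to find a surface of each type with $\pi_1\cong G$. For type II this is
Proposition~\ref{prop!example}.

For type I we use the first row of \cite{BCGP} Table~2. It gives a numerical
Campedelli surface with $\pi_1\cong G$ and canonical model
$X=(C\times C')/\mathrm{PSL}(2,7)$. The quotients of $C$ and $C'$ are rational,
with branching $(2,3,7)$ and $(4,4,4)$. Identify the second quotient with
$\PP^1/G$, matching the three branch points. Point stabilisers on $C\times C'$
have order at most $2$. So a local coordinate $v^4$ at a branch point has a
square root $v^2$ locally on $X$. The normalised base change is therefore an
\'etale $G$-cover $Y\to X$, with an equivariant map to $\PP^1$. Now $\PP^1$ is
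the unit sphere of the real representation $\sigma_1\oplus\sigma_2\oplus\sigma_3$.
Hence the Stiefel--Whitney class $\sigma_1\sigma_2\sigma_3$ vanishes. Together
with $\sigma_1^4=\sigma_1^2\sigma_2^2=\sigma_2^4=0$, this kills all fourfold
products.
\end{proof}

\begin{cor}\label{cor!noncyclic}
The numerical Campedelli surfaces with noncyclic torsion group form exactly six
connected components of the moduli space, all irreducible. Their fundamental
groups are
\[
(\Z/3)^2,\qquad(\Z/2)^3,\qquad\Z/2\times\Z/4,\qquad Q_8,\qquad
(\Z/2)^2,\qquad(\Z/2)^2.
\]
\end{cor}

\begin{proof}
The only other group of order at most $9$ with noncyclic abelianisation is
dihedral of order $8$, and it is excluded in \cite{MPR}. The case $(\Z/3)^2$ is
\cite{MP} Theorem~4.2 and Proposition~4.3. The three groups of order $8$ occur
(see \cite{BCP}). By \cite{MPR}, the universal cover is then cut out by a space
of four quadrics of fixed representation type. Such spaces are parametrised by a
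product of Grassmannians, so each group gives one irreducible family.
Theorem~\ref{thm!main} supplies the rest.
\end{proof}

\subsection{The proof of Proposition~\ref{prop!basepoints}}\label{sub!basepoints}

\emph{Step 1.} The curves $C_1$ and $C_2$ have no common component on $X$.
Indeed, write their pullbacks to $S$ as $D+M_1$ and $D+M_2$, where $M_1,M_2$ have
no common component. Then $M_1\ne0$ and $M_1^2=M_1M_2\ge0$. The index theorem and
the parity of $M_1^2+KM_1$ exclude $KM_1\le1$. So $KD=0$.

Thus $C_1\cap C_2$ has length $2$. The section $x_3$ is not zero on it, because
$x_3\notin(x_1,x_2)$. By the residue theorem, the residues of $x_3^3/x_1x_2$ add
up to zero. So if $C_1\cap C_2$ consists of two points, $x_3$ vanishes at
neither.

Suppose now that there is a common zero. Then $C_1\cap C_2$ is supported there,
the $x_i$ generate its maximal ideal, and $x_3^2\in(x_1,x_2)$. Since $R$ is a
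domain, we can rescale so that $x_1^2+x_2^2+x_3^2=0$. So the common zero is a
node.

Let $Y'$ be the blowup of its four preimages in $Y$, with exceptional curve
$N=\sum_{g\in G}N_g$. The canonical map is a fibration $Y'\to\PP^1$ over a conic.
If $F$ is a fibre, then $K=2F+N$, the $N_g$ are sections, and $F$ has genus $3$.

\medskip\noindent
\emph{Step 2.} The action of $G$ on $\PP^1$ lifts to the standard action of $Q_8$
on $V=H^0(F)$. The equation $e\in H^0(K-2F)$ of $N$ is invariant, because
$R_1=e\Sym^2V$. The space $H^0(K+F)$ has dimension $6$ and maps onto $H^0(K_F)$.
We write it as $e\Sym^3V\oplus V'$, where $V'=\langle v_1,v_2\rangle\cong V$.

Trivialise $K|_N$ invariantly. Restriction to $N_g$ is then a map
$gug^{-1}\colon V'\to V$. Here $u$ is a complex quaternion, with coordinates
$u_0,\dots,u_3$, and $u\ne0$ because $|K_F|$ is free for general $F$. For
$h\in\Sym^2V'$, the residues of $h/e$ on each fibre add up to zero. This says that
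$\sum_gg\,\Sym^2(u)\,g^{-1}=0$, that is,
\[
u_0^2+u_i^2-u_j^2-u_k^2=0\qquad(i=1,2,3).
\]
So $u$ is a multiple of $(1,\pm1,\pm1,\pm1)$. It is invertible, and conjugation
by it permutes $g_1,g_2,g_3$ cyclically. Identify $\PP(V')$ with $\PP(V)$ by $u$.
The images of the $N_g$ in $\PP(V')\times\PP(V)$ are then the graphs of the four
elements of $G$. They meet exactly over the six points of $\PP^1$ with nontrivial
stabiliser. Let $\delta$ be the sextic that vanishes at these points.

\medskip\noindent
\emph{Step 3.} The sections $e,v_1,v_2$ define a finite morphism from $Y'$ to
$\PP(\Oh(2)\oplus\Oh(-1)^2)$. By Step~2 it is birational onto a hypersurface
$\Sigma$ with invariant equation
\[
\Phi=q_4+eq_3+e^2q_2+e^3q_1+e^4q_0.
\]
Here $q_m$ has bidegree $(m,16-3m)$ on $\PP(V')\times\PP(V)$, and $q_4$ defines
the four graphs. By adjunction the conductor divisor on $Y'$ is linearly
equivalent to $6F$. It meets every fibre on which two of the $N_g$ have the same
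image. So the conductor ideal is $\mathfrak c=\delta\Oh_{Y'}$.

Since $\Sigma$ is Gorenstein, $\mathfrak c$ cuts out on $\Sigma$, in each of the
six planes, a curve of pure dimension one and degree $4/2$. Let $Q=0$ be this
conic. Near the plane $\mathfrak c=(\delta,Q)$ and
$\mathfrak c^2=\delta\mathfrak c$, so $Q^2\in(\delta^2,\delta Q,\Phi)$. Comparing
degrees on the plane, we get $\Phi\in(\delta,Q)^2$. Therefore
\[
\Phi\equiv(Q_0+eQ_1+e^2Q_2)^2\pmod{\delta^2}.
\]

\medskip\noindent
\emph{Step 4.} The scheme $\Xi=\{\delta^2=Q_0=0\}$ in $\PP^1\times\PP^1$ has
length $24$. It lies in the complete intersection
$\partial q_4/\partial v_1=\partial q_4/\partial v_2=0$ of two curves of bidegree
$(3,4)$, so the two coincide. Now $q_3$ vanishes on $\Xi$ and
$H^1(\Oh(-3,-1))=0$. By the Koszul complex, $q_3$ is a combination of the two
derivatives. So an equivariant substitution $v_m\mapsto v_m+e\cdot(\text{cubic})$
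makes $q_3=0$, and then $Q_1=0$.

It follows that $q_2$ lies in
$H^0(I_\Xi(2,10))\cong H^1(\Oh(-4,2))\cong\Sym^2V\otimes\Sym^2V$, that
$q_1\in\delta^2\,V'\otimes V$, and that $q_2$ determines $q_0$ modulo
$\delta^2\Sym^4V$. The invariant parts of these three spaces have dimensions $3$,
$1$ and $2$. Rescaling $e$ removes one parameter, which leaves at most five. \qed

\subsection{The proof of Proposition~\ref{prop!example}}\label{sub!example}

\emph{Step 1.} For general $r\in\C$ we take
\[
T_1=t'=(-5,4,1,5),\qquad T_2=y=(0,1,1,1),\qquad T_3=z=(-1,0,5,2),
\]
together with $n=0$, $P^{01}=0$ and the following bivectors. Their coordinates
are listed in the order $01,02,03,12,13,23$.
\begin{align*}
P^{23}&=2\,y\wedge z&&=(2,2,2,10,4,-6),\\
P^{02}&=-\tfrac1{2r}\,z\wedge(0,1,9,1)&&=\tfrac1{2r}(1,9,1,5,2,13),\\
P^{13}&=\tfrac r2\,z\wedge(0,-5,-5,3)&&=\tfrac r2(5,5,-3,25,10,25),\\
P^{03}&=r\,y\wedge(1,0,-5,0)&&=r(-1,-1,-1,-5,0,5),\\
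P^{12}&=\tfrac1r\,y\wedge(1,0,-15,-2)&&=\tfrac1r(-1,-1,-1,-15,-2,13).
\end{align*}
These satisfy the conditions of Lemma~\ref{lem!edge}, so \eqref{eq!edge} holds.

To prove \eqref{eq!corner} it suffices to check (A), (B), (C) at each $T_i$.
Indeed, by smoothness some $P_i'$ of character $\sigma_i$ satisfies
$\Omega(T_i,P'_i)+\Omega(P_j,P_k)=0$. If $P_i$ satisfies (A), (B), (C), then
$P_i-P_i'$ is tangent to $Z$ by Lemma~\ref{lem!vertex}(b). On substituting, with
$c<d$, the two sides of each equation take the following common value.
\[
\begin{array}{c|cccc|cccc|cccc}
ab&01&10&23&32&02&20&13&31&03&30&12&21\\\hline
\mathrm{(A)}&0&0&0&-12&0&0&0&0&0&0&0&0\\
\mathrm{(B)}&0&0&0&0&4r&-20r&4/r&4/r&10/r&-20/r&2r&2r\\
\mathrm{(C)}&4&20&0&0&0&8/r&0&-4r&0&10r&0&-10/r
\end{array}
\]
So we have a datum $f$. In $B_f$ we find
\begin{equation}\label{eq!ribbon}
w_{01}^2=x_1\bigl(r^{-1}H_1-rH_2+x_1h\bigr),\qquad
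H_1=\tfrac12x_3w_{13}+x_2w_{03},\quad H_2=\tfrac52x_3w_{02}+x_2w_{12},
\end{equation}
for some $h\in A$. Here we used that the invariant quartic $\beta(w_{01},w_{01})$
is congruent modulo $x_1$ to $t_0t_1+[01,02,13]^2=-x_2^2x_3^2+x_2^2x_3^2=0$.

\medskip\noindent
\emph{Step 2.} We show that $f$ is free. Fixed points can only lie over the
coordinate lines, and by Lemma~\ref{lem!vertex} there are none over the
coordinate points.

Let $ab$ have direction $i$ and work modulo $x_i$. Write $t,t'$, $P=P^{ab}$ and
$\bar P=P^{cd}$ for the coordinates of $f(x)$. Put $u=w_{ab}-\bar P_{ab}/2$ and
$v=w_{cd}+P_{cd}/2$. Since $f(w_{ab},w_{cd})=0$, we have
$\beta(w_e,w_{e'})=\langle e,ab|e',cd\rangle$ for $e\in\{ac,bd\}$ and
$e'\in\{ad,bc\}$. This gives
\begin{equation}\label{eq!products}
\begin{aligned}
w_{ac}w_{ad}&=t_av+t'_bu+P_{ac}t_d+\bar P_{ad}t'_d,&\quad
w_{bd}w_{bc}&=t_bv+t'_au-P_{bd}t_c-\bar P_{bc}t'_c,\\
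w_{ac}w_{bc}&=t'_dv+t_cu+P_{ac}t'_a-\bar P_{bc}t_a,&\quad
w_{bd}w_{ad}&=t'_cv+t_du-P_{bd}t'_b+\bar P_{ad}t_b.
\end{aligned}
\end{equation}
All four expressions vanish at a fixed point of $g_i$. Let $x\ne0$.

Over $(0,1,x)$ take $abcd=0123$. By \eqref{eq!ribbon}, $w_{01}=0$ at every point,
so $u=-x$. The second row of \eqref{eq!products} becomes $x(5x^2-1)$ and
$x(1-2x^2)$. These have no common zero.

Over $(x,0,1)$ take $abcd=0213$. Eliminating $u$ and $v$ leaves
\[
5r^2x^2+2=0,\qquad r^2(45x^4+10)=x^2(9x^4-2).
\]
Over $(x,1,0)$ take $abcd=0321$. Eliminating $u$ and $v$ leaves
\[
r^2(45x^4+1)+x^2(180x^4-4)=0,\qquad r^2(5x^4+1)+x^2(45x^4+1)=0.
\]
Each system has finitely many solutions $(r,x)$. So for general $r$ the datum is
free, of type II. Hence $X=X_f$ is a connected Gorenstein surface with $K_X$
ample, $K_X^2=2$ and $\chi(\Oh_X)=1$.

\medskip\noindent
\emph{Step 3.} We describe $C_1$. By \eqref{eq!ribbon}, $w_{01}$ is a nonzero
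nilpotent section on this Cohen--Macaulay curve. Since $K_XC_1=2$, we get
$C_1=2E$ with $E$ integral and $K_XE=1$. If $I$ is the nilradical of $\Oh_{C_1}$,
then $\omega_E=I\,\omega_{C_1}$.

The space $H^0(\omega_{C_1})$ has basis $x_2x_3,w_{01},w_{23}$. Over $(0,1,0)$ we
have $x_2x_3=0$ and $w_{23}\ne0$, and $x_2x_3$ is not nilpotent. So the nilpotent
sections are the multiples of $w_{01}$, and $p_a(E)=1$. The \'etale $G$-cover of
$E$ is connected, since $B_f/(x_1)$ is Cohen--Macaulay. A nodal or cuspidal cubic
has no such cover. So $E$ is a smooth elliptic curve, and $w_{01}$ generates $I$.

\medskip\noindent
\emph{Step 4.} We show that $X$ is normal. Modulo $x_1$ we have
$w_{01}w_{03}=x_3(x_2w_{03}-x_3w_{13})$. So $H_1=\frac32x_2w_{03}$ on $E$. The
model of Lemma~\ref{lem!vertex} shows that $w_{03}=0$ and $w_{12}\ne0$ over
$(0,1,0)$, and that $w_{02}w_{03}\ne0$ over $(0,0,1)$. Thus $H_1$ is not
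identically zero on $E$, and it vanishes at two points where $H_2$ does not. Both
sections have degree $3$ on $E$. So their pencil has a fixed part of degree at
most $1$, and $H=r^{-1}H_1-rH_2$ has three simple zeros for general $r$.

The maximal ideal of $X$ at a point of $E$ is generated by $x_1$, $w_{01}$ and a
local parameter of $E$. By \eqref{eq!ribbon}, $X$ is smooth where $H\ne0$, and it
has a node at each zero of $H$. Since $C_1$ is ample, $X$ has isolated
singularities. So it is normal.

\medskip\noindent
\emph{Step 5.} Let $S\to X$ be the minimal resolution. The preimage of $C_1$
consists of $E$ and three disjoint smooth rational curves, each meeting $E$ once.
Its fundamental group is $\Z^2$. For large $m$, a general curve of $|mC_1|$ close
to $mC_1$ lies in a neighbourhood that retracts onto this preimage. By the
Lefschetz theorem for the smooth locus of $X$ (\cite{GM} Part~II, \S1.2), the
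fundamental group of that curve maps onto $\pi_1(S)$. So $\pi_1(S)$ is a quotient
of $\Z^2$.

If $\pi_1(S)=\Z^2$, then $H^2(S,\Z)$ is torsion free, and $C_1,C_2$ pull back to
the same class. This is impossible, because $\sigma_1\sigma_2[C_1]=0$ and
$\sigma_1\sigma_2[C_2]=1$ by Proposition~\ref{prop!cup}. As $b_1(S)$ is even,
$\pi_1(S)$ is finite and $q(S)=0$. Then $\chi(\Oh_S)\ge1=\chi(\Oh_X)$. So the
Gorenstein singularities of $X$ are rational, hence rational double points. Thus
$S$ is a numerical Campedelli surface with canonical model $X$.

Finally, $\pi_1(S)$ has order at most $9$ and maps onto $G$. It does not have
order $8$, by Proposition~\ref{prop!linear}, because a datum of type II is not
linear. So $\pi_1(S)\cong G$. \qed

\section{Final remarks and questions}\label{sec!final}

\begin{rem}
A general surface of $\mathcal M_{\rm I}$ is determined by $T_1,T_2,T_3$, that
is, by four lines $t_a=0$ and the three coordinate lines in the bicanonical
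plane. The same seven lines, with all $P_i=0$, define a classical Campedelli
surface with fundamental group $(\Z/2)^3$. Is there a geometric construction that
passes from one surface to the other?
\end{rem}

\begin{rem}
We have not determined the types of the examples of Inoue and Keum, nor whether
the case of Proposition~\ref{prop!basepoints} occurs. Are $\mathcal M_{\rm I}$
and $\mathcal M_{\rm II}$ rational? Are the universal covers of the two types
deformation equivalent?
\end{rem}

\begin{rem}
Lemma~\ref{lem!algebra} also describes the cover of a numerical Campedelli
surface with torsion $\Z/4$, whenever the canonical system of the cover is free.
We have not solved the resulting equations. Is the moduli space connected in that
case?
\end{rem}

\end{document}
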